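\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,cite}

\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\avg}{\mathbb E}
\newcommand{\ent}{\mathrm H}
\newcommand{\Rgv}{R_{\rm GV}}
\newcommand{\Rlp}{R_{\rm LP}}
\newcommand{\Rcq}{R_{\rm cq}}
\newcommand{\pe}{p_{\rm e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\begin{document}
\title{The Cost of Locality in the Linear Programming Bound}
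\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code has locality $r$ if each symbol of a codeword is a function of at most $r$ other symbols. We bound the rate of such codes over a fixed alphabet, assuming neither linearity nor disjoint repair groups. We show that locality lowers the linear programming bound by at least as much as it lowers the Gilbert--Varshamov bound. For binary codes this holds for the exact asymptotic optimum of Delsarte's program. The resulting bound is strictly smaller than the Cadambe--Mazumdar bound evaluated with that optimum, at every locality and every relative distance. We also prove a second, explicit bound for binary codes, which for $r=2$ is two thirds of the first quaternary MRRW bound. Finally, we determine the capacity of locally recoverable codes on the binary symmetric channel, confirming a conjecture of Mazumdar.
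\end{abstract}

\section{Introduction}
A storage system that spreads a codeword over $n$ nodes needs a large minimum distance $d$ to survive many simultaneous failures. It also needs a small locality $r$, so that a single failed node can be rebuilt from few others. The trade-off between these parameters is understood for large alphabets \cite{GHSY,PD}. For an alphabet of fixed size $q$, Cadambe and Mazumdar \cite{CM} proved that a code with $q^k$ words and locality $r$ satisfies
\begin{equation}\label{eq:cm}
k\le \min_{t}\Big[tr+k^{(q)}_{\rm opt}\big(n-t(r+1),d\big)\Big],
\end{equation}
where $k^{(q)}_{\rm opt}$ is the largest dimension of a code with no locality constraint. Let $R(\delta,r)$ and $R_{\rm opt}(\delta)$ be the largest asymptotic rates at relative distance $\delta$ with and without locality. Then \eqref{eq:cm} gives
\begin{equation}\label{eq:cmasy}
R(\delta,r)\le\inf_{0\le s<1}\Big[\frac{sr}{r+1}+(1-s)R_{\rm opt}\Big(\frac{\delta}{1-s}\Big)\Big].
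\end{equation}
In the other direction, for prime powers $q$ there are codes with locality $r$ and rate \cite{CM,TBF}
\begin{equation}\label{eq:gv}
\Rgv(\delta,r)=\max_{0\le\theta<1}\Big[F(\theta)-\frac{\log_q\big(1+(q-1)\theta^{r+1}\big)}{r+1}\Big],
\end{equation}
where $F(\theta)=(1-\delta)\log_q(1+(q-1)\theta)+\delta\log_q(1-\theta)$. The maximum of $F$ alone is the Gilbert--Varshamov (GV) rate $\Rgv(\delta)=1-\ent_q(\delta)$. Locality therefore lowers the GV bound by
\begin{equation}\label{eq:penalty}
\Delta(\delta,r)=\Rgv(\delta)-\Rgv(\delta,r),
\end{equation}
which is positive and continuous for $0<\delta<1-1/q$. The upper bound \eqref{eq:cmasy} behaves differently. With the usual estimates of $R_{\rm opt}$, its infimum is at $s=0$ once $\delta$ is large, and then it does not depend on $r$ at all.

Later asymptotic improvements of \eqref{eq:cmasy} need extra structure. Agarwal et al.\ \cite{ABHMT} treat linear codes and codes with disjoint repair groups. Roth \cite{Roth}, building on \cite{WZL}, treats codes with linear recovery functions, and his strongest bounds also need disjoint groups. Linear programs that account for locality at finite lengths appear in \cite{GJR,LWX,KX}. As far as we know, \eqref{eq:cmasy} has remained the best asymptotic bound for general codes.

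The estimates of $R_{\rm opt}$ have themselves improved. The McEliece--Rodemich--Rumsey--Welch (MRRW) bounds \cite{MRRW} were lowered by OpenAI \cite{OAI} and by Alrabiah and Guruswami \cite{AG}; see also \cite{Barg}. Salmon \cite{Salmon} then found the exact rate $\Rlp(\delta)$ of Delsarte's linear program \cite{Delsarte} for binary codes. This is the best known upper bound on $R_{\rm opt}$ for $q=2$.

\subsection{Our Contribution}
Our main result transfers the whole penalty \eqref{eq:penalty} to the upper bound. For binary codes, every $r\ge1$ and every $0<\delta<1/2$,
\begin{equation}\label{eq:headline}
\Rgv(\delta)-\Delta(\delta,r)\;\le\;R(\delta,r)\;\le\;\Rlp(\delta)-\Delta(\delta,r).
\end{equation}
The left inequality is \eqref{eq:gv}, and the right one is new. Thus the gap between the known bounds is no wider with locality than without it. We derive \eqref{eq:headline} from a finite-length bound (Theorem~\ref{thm:main}) and its asymptotic form (Theorem~\ref{thm:asy}), both valid for every alphabet. Combined with shortening, the bound improves strictly on \eqref{eq:cmasy} evaluated with $\Rlp$, for all $\delta$ and $r$.

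Section~\ref{sec:binary} gives a second bound for binary codes, which is sharper for small $r$. For $r=3$ and $\delta=0.3$ it gives $R\le0.2328$. The values tabulated in \cite{Roth}, computed with the MRRW bounds, are $0.2427$ for \eqref{eq:cmasy} and $0.2391$ for codes with linear recovery and disjoint groups. Section~\ref{sec:capacity} proves the capacity conjecture of \cite{Mazumdar}. Each result comes from showing that a direct sum of single parity-check codes is extremal, in an appropriate sense, among all codes with locality $r$. Section~\ref{sec:disc} says what remains open.

Low-weight parity checks have been used before to lower the first MRRW bound for linear codes \cite{IS,ABHMT,SY,AG}. Our arguments do not require the code to satisfy any linear check.

\subsubsection*{Notation}
We write $[n]=\{1,\dots,n\}$, and $\bx_\cI$ for the restriction of $\bx$ to $\cI\subseteq[n]$. Hamming weight and distance are $\wt$ and $d_H$, and $\ent_q$ is the $q$-ary entropy function. The Krawtchouk polynomials are $K_w$, so that $K_1(x)=(q-1)n-qx$ at length $n$. The Krawtchouk coefficients of $f:\{0,\dots,n\}\to\mathbb R$ are defined by $f=\sum_wf_wK_w$. They are all nonnegative exactly when the kernel $f(d_H(\bx,\by))$ is positive semidefinite. For a positive semidefinite matrix $\rho$, we put $S(\rho)=-\Tr\rho\log_q\rho$. A \emph{state} is such a matrix with trace one. Inequalities between Hermitian matrices refer to the semidefinite order.

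\section{System Model: Codes with Locality}\label{sec:model}
We identify the alphabet with $\mathbb Z_q$, where $q\ge2$. An $(n,k,d)$ code is a set $\cC\subseteq\mathbb Z_q^n$ of $q^k$ words with pairwise distances at least $d$.

\begin{definition}
A code $\cC$ is \emph{$r$-locally recoverable} if each $i\in[n]$ has a repair set $\cR_i\subseteq[n]\setminus\{i\}$, with $|\cR_i|\le r$, such that any two codewords that agree on $\cR_i$ also agree at $i$.
\end{definition}

When $n>r$, the repair sets can be enlarged to size exactly $r$, so this is the model of \cite{CM}. Every subcode of $\cC$ has the same repair sets. We define $R(\delta,r)$ as the upper limit, as $n\to\infty$, of the largest $k/n$ among $r$-locally recoverable $(n,k,\lceil\delta n\rceil)$ codes.

Given an ordering of the coordinates, call $i$ \emph{late} if all of $\cR_i$ precedes it. In a uniformly random ordering, $i$ is late with probability $1/(|\cR_i|+1)$. Hence some ordering has at least $\lceil n/(r+1)\rceil$ late coordinates. This standard observation underlies the rate bound in \cite{TB}.

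\section{Bound on the Size of Locally Recoverable Codes}
Our finite-length result is the following.

\begin{theorem}\label{thm:main}
Let $\cC$ be an $r$-locally recoverable $(n,k,d)$ code. Let $t\ge0$ be an integer with $n'=n-t(r+1)\ge1$, and put $m=\lceil n'/(r+1)\rceil$. Suppose that $f:\{0,\dots,n'\}\to\mathbb R$ has nonnegative Krawtchouk coefficients, with $f_0>0$, and that $f(x)\le0$ for $x\ge d$. Then
\begin{equation}\label{eq:main}
k\le tr+\log_qf(0)-\log_q\Big[\sum_{j=0}^m\binom mj(q-1)^j\min_{w\le j(r+1)}f_w\Big].
\end{equation}
\end{theorem}

The term $j=0$ alone gives \eqref{eq:cm} with $k^{(q)}_{\rm opt}$ replaced by Delsarte's bound. We shall see that the other terms contribute a factor exponential in $n$.

The theorem rests on two lemmas. The first is the shortening step of \cite{CM}, together with the remark that it preserves locality.

\begin{lemma}\label{lem:short}
If an $r$-locally recoverable $(n,k,d)$ code exists and $t(r+1)<n$, then there is an $r$-locally recoverable $(n-t(r+1),k',d)$ code with $k'\ge k-tr$.
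\end{lemma}

The second concerns the dual distance distribution $B_w=|\cC|^{-2}\sum_{\bx,\by\in\cC}K_w(d_H(\bx,\by))$.

\begin{lemma}\label{lem:dual}
Let $\cC$ be an $r$-locally recoverable code of length $n$, and let $m=\lceil n/(r+1)\rceil$. For every integer $W\ge0$,
\[
\sum_{w\le W}B_w\ge\sum_{j\le W/(r+1)}\binom mj(q-1)^j .
\]
\end{lemma}

A direct sum of single parity-check codes of length $r+1$ attains equality for every $W$. Both lemmas are proved in the appendix.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $\cC'$ be the code given by Lemma~\ref{lem:short}, and let $B_w\ge0$ be its dual distance distribution. The sign condition on $f$ gives
\[
\frac{f(0)}{|\cC'|}\ge\frac1{|\cC'|^2}\sum_{\bx,\by\in\cC'}f(d_H(\bx,\by))=\sum_wf_wB_w\ge\sum_w\Big(\min_{w'\le w}f_{w'}\Big)B_w .
\]
The minimum is nonnegative and nonincreasing in $w$. By summation by parts and Lemma~\ref{lem:dual}, the last sum is at least the bracket in \eqref{eq:main}.
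\end{IEEEproof}

\section{Applications of Thm.~\ref{thm:main}}
We describe the available bounds for unrestricted codes in the language of \cite{AG}. A \emph{channel} is a family of states $(\sigma_a)_{a\in\mathbb Z_q}$ on a finite-dimensional space. With $\bar\sigma=q^{-1}\sum_a\sigma_a$, put
\[
\chi=S(\bar\sigma)-\frac1q\sum_aS(\sigma_a),\qquad
\pe=1-\frac1{q^2}\sum_a\Tr\big(\sigma_a\bar\sigma^{-1/2}\sigma_a\bar\sigma^{-1/2}\big),
\]
where inverses are taken on the support of $\bar\sigma$. These are the Holevo information and the error probability of the pretty good measurement. Define
\[
\Rcq(\delta)=\inf\{\chi:\ \pe<\delta\}.
\]
For $q=2$, Alrabiah and Guruswami \cite{AG} proved $R_{\rm opt}\le\Rcq$. Salmon \cite[Thm.~1.1 and Remark~1.2]{Salmon} proved
\begin{equation}\label{eq:salmon}
\Rcq(\delta)=\Rlp(\delta)\qquad(q=2,\ 0<\delta<1/2).
\end{equation}
(Both papers take output-symmetric channels, which is no restriction; see the start of the proof of Lemma~\ref{lem:channel}.)

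For any $q$, let $\sigma_a$ project onto the vector $(\zeta^{ac}\sqrt{p_c})_{c\in\mathbb Z_q}$, where $\zeta$ is a primitive $q$th root of unity, $p_0=1-y$, and $p_c=y/(q-1)$ for $c\neq0$. Then $\chi=\ent_q(y)$ and
\[
\pe=\gamma_q(y):=\frac1q\Big(q-1-(q-2)y-2\sqrt{(q-1)y(1-y)}\Big).
\]
The map $\gamma_q$ is a decreasing involution of $[0,1-1/q]$. Hence $\Rcq(\delta)$ is at most the first MRRW bound $\ent_q(\gamma_q(\delta))$.

\subsection*{The locality penalty}
\begin{theorem}\label{thm:asy}
Let $q\ge2$, $r\ge1$ and $0<\delta<1-1/q$. For every $0\le s<s_0:=1-q\delta/(q-1)$,
\begin{equation}\label{eq:asy}
R(\delta,r)\le\frac{sr}{r+1}+(1-s)\Big[\Rcq\Big(\frac\delta{1-s}\Big)-\Delta\Big(\frac\delta{1-s},r\Big)\Big].
\end{equation}
In particular, $R(\delta,r)\le\Rcq(\delta)-\Delta(\delta,r)$.
\end{theorem}

Call $g:\{0,\dots,n\}\to[0,\infty)$ \emph{$\tau$-admissible} if $g_0>0$ and both $g(x)$ and $(\tau-x)g(x)$ have nonnegative Krawtchouk coefficients. A $\tau$-admissible function is also $\tau'$-admissible for every $\tau'>\tau$. We need two lemmas, proved in the appendix.

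\begin{lemma}\label{lem:channel}
Fix a channel, a number $\delta>\pe$, and $\epsilon>0$. For all large $n$ there is a $\delta n$-admissible $g$ with $g(0)/g_0\le q^{n(\chi+\epsilon)}$.
\end{lemma}

The function $g$ comes from a moving-projection kernel of the kind introduced in \cite{OAI}. That binary channels give feasible solutions of Delsarte's program is due to Salmon \cite{SalmonHalf}. We include a proof because we need the factored form, and we need it for every $q$.

The next lemma is the key step. It shows that admissibility alone keeps the low-order coefficients of $g$ large enough to recover the full GV penalty.

\begin{lemma}\label{lem:gain}
Fix $r\ge1$ and $0<\delta<1-1/q$, and let $m=\lceil n/(r+1)\rceil$. Every $\delta n$-admissible $g$ satisfies
\[
\sum_{j=0}^m\binom mj(q-1)^j\min_{w\le j(r+1)}g_w\ \ge\ g_0\,q^{n\Delta(\delta,r)-O(\log n)},
\]
where the implied constant depends only on $q$, $r$ and $\delta$.
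\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:asy}]
Put $\delta_1=\delta/(1-s)$. Take a channel with $\pe<\delta_1$, and choose $\delta'\in(\pe,\delta_1)$. Let $d=\lceil\delta n\rceil$, $t=\lfloor sn/(r+1)\rfloor$ and $n'=n-t(r+1)$. For large $n$ we have $d\ge\delta'n'+1$, and Lemma~\ref{lem:channel} gives a $\delta'n'$-admissible $g$ at length $n'$. The function
\[
f(x)=(d-x)g(x)=(\delta'n'-x)g(x)+(d-\delta'n')g(x)
\]
is nonpositive for $x\ge d$. It satisfies $f_w\ge g_w$ for all $w$, and $f(0)\le ng(0)$. Theorem~\ref{thm:main} and Lemma~\ref{lem:gain} give
\[
k\le tr+n'\big(\chi+\epsilon-\Delta(\delta',r)\big)+O(\log n).
\]
Let $n\to\infty$, then $\epsilon\to0$ and $\delta'\to\delta_1$, and take the infimum over channels.
\end{IEEEproof}

Together with \eqref{eq:salmon}, the case $s=0$ proves \eqref{eq:headline}.

\subsection*{Comparison with the shortening bound}
\begin{corollary}
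For all $q\ge2$, $r\ge1$ and $0<\delta<1-1/q$, the infimum of the right side of \eqref{eq:asy} over $s$ is strictly smaller than the bound \eqref{eq:cmasy} evaluated with $\Rcq$. For $q=2$, it is strictly smaller than \eqref{eq:cmasy} evaluated with $\Rlp$.
\end{corollary}
\begin{IEEEproof}
Let $J(s)$ be the objective in \eqref{eq:cmasy} with $\Rcq$ in place of $R_{\rm opt}$. Then $J(s)\ge sr/(r+1)$ for all $s$. Since $\ent_q(\gamma_q(1-1/q-\epsilon))=O(\epsilon^2\log(1/\epsilon))$, we have $J(s)<s_0r/(r+1)$ for $s$ slightly below $s_0$. So the infimum of $J$ can be restricted to an interval $[0,s_1]$ with $s_1<s_0$. On this interval, $(1-s)\Delta(\delta/(1-s),r)$ is bounded below by a positive constant.
\end{IEEEproof}

\section{A Sharper Bound for Binary Codes of Small Locality}\label{sec:binary}
In this section $q=2$. For $0<b<1/2$ and $a=1-b$, put $\pi_w=a^{r+1-w}b^w+a^wb^{r+1-w}$ and
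\[
\chi_r(b)=-\frac1{r+1}\sum_{w=0}^r\binom rw\pi_w\log_2\pi_w,\qquad
\delta_r(b)=\frac12-\frac12\sum_{w=0}^r\binom rw\sqrt{\pi_w\pi_{w+1}} .
\]

\begin{theorem}\label{thm:psc}
Fix $r$, $b$ and $\delta>\delta_r(b)$. Every binary $r$-locally recoverable $(n,k,d)$ code with $d\ge\delta n$ satisfies
\[
k\le n\chi_r(b)+O(\sqrt n\log^2n).
\]
\end{theorem}

By Lemma~\ref{lem:short}, it follows that $R(\delta,r)\le sr/(r+1)+(1-s)\chi_r(b)$ whenever $0\le s<1$ and $\delta>(1-s)\delta_r(b)$.

For $r=3$ and $b=0.0385$, we get $\delta_3(b)<0.3$ and $\chi_3(b)<0.2328$, as quoted in the introduction. For $r=2$, put $y=3ab$. Then $\chi_2(b)=\frac23\ent_4(y)$ and $\delta_2(b)=\frac23\gamma_4(y)$, which gives a closed form.

\begin{corollary}\label{cor:two}
For binary codes and $0<\delta<1/2$,
\[
R(\delta,2)\le\tfrac23\,\ent_4\big(\gamma_4(3\delta/2)\big).
\]
\end{corollary}

If the coordinates split into disjoint triples, each of even weight, then the code is a quaternary code and Corollary~\ref{cor:two} is just the first MRRW bound. The corollary says that neither overlapping repair sets nor nonlinear recovery can beat this value. At $\delta=0.3$ it gives $R<0.200$, while \eqref{eq:cmasy} with the MRRW bound gives about $0.227$.

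The proof uses the pure-state channel and the decoding argument of \cite{AG}, where a parity check is also used to reduce the decoding error for linear low-density parity-check codes. The new ingredient is the following lemma, which covers arbitrary recovery functions. For $\cI\subseteq[n]$, define matrices indexed by $\cC$:
\[
\rho_\cI(\bx,\by)=|\cC|^{-1}(a-b)^{d_H(\bx_\cI,\by_\cI)},\qquad Z_i={\rm diag}\big((-1)^{x_i}\big)_{\bx\in\cC}.
\]
Note that
\begin{equation}\label{eq:dephase}
\rho_{\cI\cup\{i\}}=a\rho_\cI+bZ_i\rho_\cI Z_i\qquad(i\notin\cI).
\end{equation}

\begin{lemma}\label{lem:local}
Let $\cC$ be a binary code, and let $\cR$ be a repair set for $i$ with $|\cR|=r$. Then
\begin{align}
S(\rho_{\cR\cup\{i\}})-S(\rho_\cR)&\le(r+1)\chi_r(b)-r\ent_2(b),\label{eq:locent}\\
\Tr\big(\rho_{\cR\cup\{i\}}^{1/2}Z_i\,\rho_{\cR\cup\{i\}}^{1/2}Z_i\big)&\ge1-2\delta_r(b).\label{eq:locerr}
\end{align}
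Both hold with equality for the even-weight code of length $r+1$.
\end{lemma}

Lemma~\ref{lem:local} and Theorem~\ref{thm:psc} are proved in the appendix.

\section{Random Errors and Tightness of the Parity-Check Construction}\label{sec:capacity}
For random errors, the comparison with parity-check codes gives an exact answer. Let ${\rm Cap}(p,r)$ be the supremum of the rates at which binary $r$-locally recoverable codes achieve vanishing average error probability on the binary symmetric channel with crossover probability $p$. Mazumdar \cite{Mazumdar} showed that the rate below is achievable with an inner single parity-check code, and conjectured that it is optimal.

\begin{theorem}\label{thm:cap}
For $r\ge1$ and $0<p<1/2$,
\[
{\rm Cap}(p,r)=1-\ent_2(p)-\frac1{r+1}\Big[1-\ent_2\Big(\frac{1-(1-2p)^{r+1}}2\Big)\Big].
\]
\end{theorem}
\begin{IEEEproof}
Only the converse is needed. Use the alphabet $\{\pm1\}$, and let $\theta=1-2p$. Let $\mathbf X$ be a uniform codeword and $Y_j=X_jE_j$, where the $E_j$ are independent signs of mean $\theta$. Take $|\cR_i|=r$, and write $X_i=\varphi(\mathbf X_{\cR_i})$ with $\varphi:\{\pm1\}^r\to\{\pm1\}$. With an independent copy $\mathbf E'$ of $\mathbf E$, define
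\[
\hat X_i=\varphi\big((Y_jE'_j)_{j\in\cR_i}\big)\prod_{j\in\cR_i}E'_j .
\]
We have $\avg[E'_j1\{E_jE'_j=1\}]=(1-p)^2-p^2=\theta$ and $\avg[E'_j1\{E_jE'_j=-1\}]=0$. Expanding over the values of $(E_jE'_j)_{j\in\cR_i}$ gives $\avg[\hat X_i\mid\mathbf X]=\theta^rX_i$. Hence $\avg[Y_i\hat X_i]=\theta^{r+1}$, and Fano's inequality gives
\[
H(Y_i\mid\mathbf Y_{\cR_i})\le\ent_2\big((1-\theta^{r+1})/2\big).
\]
Apply the chain rule in an ordering with at least $n/(r+1)$ late coordinates. It shows that $I(\mathbf X;\mathbf Y)=H(\mathbf Y)-n\ent_2(p)$ is at most $n$ times the stated rate. The usual weak converse completes the proof.
\end{IEEEproof}

\section{Discussions}\label{sec:disc}
\subsection{Beyond linear programming}
We have not determined $R(\delta,r)$. The natural strengthening of \eqref{eq:headline} is
\[
R(\delta,r)\le R_{\rm opt}(\delta)-\Delta(\delta,r).
\]
It would show that \eqref{eq:gv} is tight wherever the GV bound is tight. We can neither prove nor disprove it. Our bounds improve on \eqref{eq:cmasy} as evaluated by linear programming, and we make no claim about its value with the unknown exact $R_{\rm opt}$. For $q>2$, we do not know whether $\Rcq$ equals the rate of Delsarte's program.

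\subsection{Small relative distance}
For small $\delta$, the bounds of \cite{Roth} remain stronger than ours on the codes with linear recovery to which they apply. They rest on counting the low-weight words that satisfy the local checks. An analogue of Lemma~\ref{lem:dual} for Hamming balls, with arbitrary repair sets and recovery functions, would be needed to carry that approach over to the general model.

\appendix

\subsection{Proof of Lemma~\ref{lem:short}}
It suffices to treat $t=1$. Choose a set $\cI$ of $r+1$ coordinates containing $\{1\}\cup\cR_1$. The codewords take at most $q^r$ values on $\cI$. Keep those that take the most frequent value, and delete the coordinates in $\cI$. At least $q^{k-r}$ words remain, their distances are unchanged, and $\cR_i\setminus\cI$ is a repair set for each $i\notin\cI$.

\subsection{Proof of Lemma~\ref{lem:dual}}
Let $\mathbf X,\mathbf X'$ be independent uniform codewords, and let $\mathbf D=\mathbf X-\mathbf X'$. For $\bu\in\mathbb Z_q^n$, put
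\[
a(\bu)=\avg\,\zeta^{\bu\cdot\mathbf D}=\big|\avg\,\zeta^{\bu\cdot\mathbf X}\big|^2\ge0 .
\]
Then $a(\mathbf 0)=1$ and $B_w=\sum_{\wt(\bu)=w}a(\bu)$.

Fix $i$, and write $\bu=(\by,c,\bv)$, where $\by=\bu_{\cR_i}$, $c=u_i$, and $\bv$ is the rest. Since $\mathbf D_{\cR_i}=\mathbf 0$ implies $D_i=0$,
\begin{equation}\label{eq:balance}
\sum_{\by}a(\by,c,\bv)=q^{|\cR_i|}\,\avg\big[1\{\mathbf D_{\cR_i}=\mathbf 0\}\,\zeta^{(\mathbf 0,c,\bv)\cdot\mathbf D}\big]=\sum_{\by}a(\by,0,\bv).
\end{equation}
(The case $\bv=\mathbf 0$ is essentially the zeroth-moment identity of \cite{LWX}.)

Renumber the coordinates so that at least $m$ of them are late. Let $M_i(W)$ be the sum of $a(\bu)$ over all $\bu$ supported in $[i]$ with $\wt(\bu)\le W$. Thus $M_i(W)=0$ for $W<0$, $M_0(W)=1$ for $W\ge0$, and $M_i\ge M_{i-1}$.

Suppose that $i$ is late and $c\ne0$. Sum \eqref{eq:balance} over all $\bv$ supported in $[i-1]\setminus\cR_i$ with $\wt(\bv)\le W-r-1$. The vectors on the left are supported in $[i]$, have weight at most $W$, and have $u_i=c$. The vectors on the right include all those counted by $M_{i-1}(W-r-1)$. Summing over $c\neq0$ gives
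\[
M_i(W)\ge M_{i-1}(W)+(q-1)M_{i-1}(W-r-1).
\]
By induction and Pascal's rule, $M_i(W)\ge\sum_{j\le W/(r+1)}\binom\ell j(q-1)^j$ whenever $[i]$ contains $\ell$ late coordinates. Take $i=n$.

\subsection{Proof of Lemma~\ref{lem:channel}}
Let $\sigma=q^{-1}\bigoplus_a\sigma_a$, and let $U$ permute the summands cyclically. The channel $(U^a\sigma U^{-a})_a$ has the same $\chi$ and $\pe$, so we work with it. Its average $\bar\sigma$ commutes with $U$, and $\chi=S(\bar\sigma)-S(\sigma)$. We restrict to the support of $\bar\sigma$, of dimension $\ell$ say.

\emph{One coordinate.} Put $D=\bar\sigma^{1/4}$, $O=D^{-2}(\sigma-\bar\sigma)D^{-2}$ and $\lambda=q-1-q\pe$. Then
\[
\Tr\sigma O=\Tr D^2OD^2O=\lambda .
\]
The average of $U^aOU^{-a}$ over $a$ vanishes, so $O=\sum_{c\ne0}O_c$ with $UO_cU^{-1}=\zeta^cO_c$. Put $T_c=D^{-1}O_cD$. Let $N$ be the unique solution of
\begin{equation}\label{eq:N}
\tfrac12\big(D^{-1}ND+DND^{-1}\big)=\sum_{c\ne0}T_cT_c^* .
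\end{equation}
It is found entrywise in an eigenbasis of $D$. By uniqueness, it is Hermitian and commutes with $U$. Therefore
\[
\Tr\sigma N=\Tr\bar\sigma N=\sum_{c\neq0}\Tr D^2O_cD^2O_c^*=\Tr D^2OD^2O=\lambda .
\]
So the Hermitian matrix $L=2O-N$ satisfies $\Tr\sigma L=\lambda$.

\emph{A large eigenspace.} A superscript $(i)$ will denote action on the $i$th tensor factor, and $U^\bx=\bigotimes_iU^{x_i}$. Fix $\epsilon'>0$. Let $P$ be the spectral projection of $\bar\sigma^{\otimes n}$ onto the eigenvalues that are at least $q^{-n(S(\bar\sigma)+\epsilon')}$. Its rank is at most $q^{n(S(\bar\sigma)+\epsilon')}$. It commutes with every $U^\bx$, with $D^{\otimes n}$, and with permutations of the factors. By the law of large numbers, $\Tr P\sigma^{\otimes n}=\Tr P\bar\sigma^{\otimes n}\to1$.

Let $G=n^{-1}\sum_iL^{(i)}-\lambda I$. Its operator norm is bounded, and $\Tr G^2\sigma^{\otimes n}=O(1/n)$. Hence $\Tr(PGP)^2\sigma^{\otimes n}\to0$. Let $P'\le P$ project onto the eigenvectors of $PGP$ in the range of $P$ with eigenvalues in $[-\epsilon',\epsilon']$. Then $\Tr P'\sigma^{\otimes n}\to1$. By the standard converse for typical subspaces \cite{Wilde}, $\rank P'\ge q^{n(S(\sigma)-\epsilon')}$ for large $n$.

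The permutation-invariant operators form an algebra of dimension at most $(n+1)^{\ell^2}$, so $PGP$ has at most that many distinct eigenvalues. For large $n$ we thus obtain a subspace $\cE_0$ of the range of $P$, of dimension at least $q^{n(S(\sigma)-2\epsilon')}$, on which $P\sum_iL^{(i)}$ acts as a scalar $\Lambda\ge n(\lambda-\epsilon')$.

\emph{The kernel.} Let $A$ be the orthogonal projection onto $\cE=(D^{-1})^{\otimes n}\cE_0$, and put $A_\bx=U^\bx AU^{-\bx}$. Then $PA_\bx=A_\bx$. Conjugating the eigenvalue equation by $(D^{-1})^{\otimes n}$, and then by $U^\bx$, gives
\[
P\sum_i\Big(2\sum_{c\ne0}\zeta^{cx_i}T_c^{(i)}-(D^{-1}ND)^{(i)}\Big)A_\bx=\Lambda A_\bx .
\]
For arbitrary complex numbers $v_\bx$, put $B=\sum_\bx v_\bx A_\bx$ and $B_{c,i}=\sum_\bx v_\bx\zeta^{cx_i}A_\bx$. Multiply the last display by $v_\bx$, sum over $\bx$, and take the real part of the Hilbert--Schmidt inner product with $B$. By \eqref{eq:N},
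\[
\Lambda\|B\|^2=\sum_{i}\sum_{c\neq0}\Big(2\,{\rm Re}\big\langle T_c^{(i)*}B,B_{c,i}\big\rangle-\big\|T_c^{(i)*}B\big\|^2\Big)\le\sum_i\sum_{c\neq0}\|B_{c,i}\|^2 .
\]
Let $\kappa(\bx,\by)=\Tr A_\bx A_\by$. This kernel is pointwise nonnegative and positive semidefinite. The inequality says that $\big(K_1(d_H(\bx,\by))-\Lambda\big)\kappa(\bx,\by)$ is positive semidefinite as well.

Averaging $\kappa$ over the isometries of the Hamming space preserves these properties and gives a kernel $g(d_H(\bx,\by))$. We have $g(0)=\dim\cE$, and by Cauchy--Schwarz,
\[
g_0=\Big\|q^{-n}\sum_\bx A_\bx\Big\|^2\ge\frac{(\dim\cE)^2}{\rank P}.
\]
So $g(0)/g_0\le q^{n(\chi+3\epsilon')}$. Finally, $K_1(x)-\Lambda=q(\tau-x)$ with $\tau\le n(\pe+\epsilon')$, so $g$ is $\tau$-admissible. Taking $\epsilon'$ small proves the lemma.

\subsection{Proof of Lemma~\ref{lem:gain}}
Put $\beta=1-q\delta/(q-1)\in(0,1)$, so that $F(\beta)=\Rgv(\delta)$. Define
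\[
\xi(\eta)=(\ln q)\,\eta F'(\eta)=\frac{(q-1)\eta(\beta-\eta)}{(1-\eta)(1+(q-1)\eta)} .
\]
The equation $\xi(\eta)=y$ is equivalent to
\begin{equation}\label{eq:quad}
(q-1)(1-y)\eta^2-\big((q-1)\beta-(q-2)y\big)\eta+y=0 .
\end{equation}
Thus $\xi$ takes each value at most twice. It vanishes at $0$ and $\beta$ and is positive in between, so on $[0,\beta]$ it first increases and then decreases.

Let $\theta$ attain the maximum in \eqref{eq:gv}. The objective there has positive derivative at $0$ and negative derivative on $[\beta,1)$. Hence $0<\theta<\beta$, and stationarity gives
\[
\xi(\theta)=\alpha:=\frac{(q-1)\theta^{r+1}}{1+(q-1)\theta^{r+1}} .
\]
For $y=\alpha$, the roots of \eqref{eq:quad} have product $\theta^{r+1}$. They are therefore $\theta$ and $\theta^r$, and $\theta$ is the larger one (a double root if $r=1$). It follows that $\xi$ decreases from $\alpha$ to $0$ on $[\theta,\beta]$. Let $\eta:[0,\alpha]\to[\theta,\beta]$ be its decreasing inverse.

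Recall the recurrence
\[
K_1K_w=(w+1)K_{w+1}+(q-2)wK_w+(q-1)(n-w+1)K_{w-1}.
\]
Since $q(\delta n-x)=K_1(x)-(q-1)\beta n$, admissibility gives, for $0\le w<n$ and $y=w/n$,
\begin{equation}\label{eq:rec}
(q-1)(1-y)g_{w+1}\ge\big((q-1)\beta-(q-2)y\big)g_w-y\,g_{w-1},
\end{equation}
where $g_{-1}=0$.

We claim that $g_{w+1}\ge\eta(w/n)g_w$ for $0\le w\le\alpha n$. For $w=0$ this is \eqref{eq:rec}. For $w\ge1$, the induction hypothesis and the monotonicity of $\eta$ give $g_{w-1}\le g_w/\eta(y)$. By \eqref{eq:quad}, the right side of \eqref{eq:rec} is then at least $(q-1)(1-y)\eta(y)g_w$, which proves the claim.

Since $\eta$ is decreasing and less than $1$, every $w\le\alpha n$ satisfies
\[
\frac1n\log_q\frac{g_w}{g_0}\ge\int_0^\alpha\log_q\eta(y)\,dy=\alpha\log_q\theta+F(\beta)-F(\theta),
\]
where the equality is an integration by parts. Keep only the term $j=\lfloor\alpha n/(r+1)\rfloor$ of the sum in the lemma. For this $j$,
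\[
\binom mj(q-1)^j\ge q^{n\ent_q(\alpha)/(r+1)-O(\log n)} .
\]
The definition of $\alpha$ gives $\ent_q(\alpha)+(r+1)\alpha\log_q\theta=\log_q(1+(q-1)\theta^{r+1})$. The total exponent is therefore
\[
F(\beta)-F(\theta)+\frac{\log_q(1+(q-1)\theta^{r+1})}{r+1}=\Delta(\delta,r).
\]

\subsection{Proof of Lemma~\ref{lem:local}}
Write $Z=Z_i$. For $\bz\in\{0,1\}^\cR$, let
\[
Z^\bz=\prod_{j\in\cR}Z_j^{z_j},\qquad \omega_\bz=Z^\bz\rho_\emptyset Z^\bz,\qquad p(\bz)=a^{r-\wt(\bz)}b^{\wt(\bz)} .
\]
Each $\omega_\bz$ is a state, and $\rho_\cR=\sum_\bz p(\bz)\omega_\bz$ by \eqref{eq:dephase}. The matrix $\Omega=\sum_\bz\omega_\bz$ has entries $2^r|\cC|^{-1}1\{\bx_\cR=\by_\cR\}$. Since $\cR$ is a repair set for $i$, $\Omega$ commutes with $Z$. This is our only use of locality. We work on the range of $\Omega$.

For the even-weight code, the $\omega_\bz$ are mutually orthogonal projections of rank one, and $Z\omega_\bz Z=\omega_{\bar\bz}$, where $\bar\bz$ is the complement of $\bz$. With $w=\wt(\bz)$, we have $ap(\bz)+bp(\bar\bz)=\pi_w$ and $bp(\bz)+ap(\bar\bz)=\pi_{w+1}$. This gives equality in \eqref{eq:locent} and \eqref{eq:locerr}. We compare an arbitrary code with this one along a path.

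\emph{The path.} Let $c=(ab)^{r/2}$, so that $p(\bz)p(\bar\bz)=c^2$. For $t\ge0$, let $p_t(\bz)$ be the point of $[ce^{-t},ce^t]$ nearest to $p(\bz)$. Define
\[
\rho=\sum_\bz p_t(\bz)\omega_\bz,\quad \rho'=Z\rho Z,\quad \Sigma=a\rho+b\rho',\quad \Sigma'=Z\Sigma Z=b\rho+a\rho',
\]
and put
\[
\Psi_1(t)=S(\Sigma)-S(\rho),\qquad \Psi_2(t)=\Tr\Sigma^{1/2}\Sigma'^{1/2}.
\]
These functions are continuous and piecewise smooth. For large $t$ they are the left sides of \eqref{eq:locent} and \eqref{eq:locerr}. At $t=0$ all four matrices equal $c\Omega$, so $\Psi_1(0)=0$ and $\Psi_2(0)=2^rc$ for every code. It suffices to show that, at all but finitely many $t$, the even-weight code maximizes $\dot\Psi_1$ and minimizes $\dot\Psi_2$.

Both $\rho$ and $\rho'$ lie between $ce^{-t}\Omega$ and $ce^t\Omega$. Hence
\begin{equation}\label{eq:ratio}
e^{-2t}\rho\le\rho'\le e^{2t}\rho .
\end{equation}
Also $\dot\rho=ce^t\Omega_+-ce^{-t}\Omega_-$, where $\Omega_+$ is the sum of the $\omega_\bz$ with $p(\bz)>ce^t$, and $\Omega_-$ is the sum of those with $p(\bz)<ce^{-t}$. The traces of $\Omega_\pm$ do not depend on the code. For the even-weight code, $\rho'=e^{\mp2t}\rho$ on the range of $\Omega_\pm$.

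\emph{Proof of \eqref{eq:locent}.} We have $\dot\Psi_1=\Tr\dot\rho\,G$, where
\[
G=\log_2\rho-a\log_2\Sigma-b\log_2\Sigma' .
\]
Let $\phi(v)=-a\log_2(a+bv)-b\log_2(b+av)$. By \eqref{eq:ratio} and the operator monotonicity of the logarithm,
\[
\phi(e^{2t})I\le G\le\phi(e^{-2t})I .
\]
For the even-weight code, $G$ equals the upper bound on the range of $\Omega_+$ and the lower bound on the range of $\Omega_-$. That code therefore maximizes $\dot\Psi_1$.

\emph{Proof of \eqref{eq:locerr}.} For positive definite $X$, the unique solution $L$ of $XL+LX=Y$ is
\[
\cL_X(Y)=\frac1{2\pi}\int_{-\infty}^\infty(X+{\rm i}y)^{-1}Y(X-{\rm i}y)^{-1}dy .
\]
Put $A=\Sigma^{1/2}$, $A'=ZAZ$, $L=2\cL_A(A')$ and $L'=ZLZ=2\cL_{A'}(A)$. Since $\dot\Sigma=A\dot A+\dot AA$,
\[
\dot\Psi_2=2\Tr\dot AA'=\Tr\dot\Sigma L=\Tr\dot\rho\,(aL+bL').
\]
Define $u\ge1$ by $u^2=(b+ae^{2t})/(a+be^{2t})$, and note that $bu^2\le a$. We claim that
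\begin{equation}\label{eq:grad}
(a/u+bu)I\le aL+bL'\le(au+b/u)I .
\end{equation}
For the even-weight code, $L=u^{\mp1}I$ and $L'=u^{\pm1}I$ on the range of $\Omega_\pm$. So that code attains the lower bound on the range of $\Omega_+$ and the upper bound on the range of $\Omega_-$. The claim therefore implies that it minimizes $\dot\Psi_2$.

To prove \eqref{eq:grad}, note that $u^2\Sigma-\Sigma'=(a-bu^2)(e^{2t}\rho-\rho')\ge0$. The square root is operator monotone, so $A'\le uA$. Conjugating by $Z$ gives $A\le uA'$. Thus $Y=uA'-A$ satisfies $0\le Y\le(u^2-1)A$.

For real $y$, let $J=Y^{1/2}(A+{\rm i}y)^{-1}Y^{1/2}$. Then
\[
(A+{\rm i}y)^{-1}Y^{1/2}=(A+Y+{\rm i}y)^{-1}Y^{1/2}(I+J).
\]
We have $J+J^*\ge0$ and $\|J\|\le\|Y^{1/2}A^{-1}Y^{1/2}\|\le u^2-1$. Hence $I\le(I+J)(I+J)^*\le u^4I$, and integration over $y$ gives
\[
0\le\cL_{A+Y}(Y)\le\cL_A(Y)\le u^4\cL_{A+Y}(Y).
\]
Now put
\[
P=L-u^{-1}I=2u^{-1}\cL_A(Y),\qquad Q=uI-L'=2u\,\cL_{A+Y}(Y).
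\]
The preceding inequalities give $0\le Q\le u^2P$ and $0\le P\le u^2Q$. Since $bu^2\le a$,
\begin{align*}
aL+bL'&=(a/u+bu)I+aP-bQ\ge(a/u+bu)I,\\
aL'+bL&=(au+b/u)I-aQ+bP\le(au+b/u)I .
\end{align*}
Conjugating the second line by $Z$ completes the proof of \eqref{eq:grad}.

\subsection{Proof of Theorem~\ref{thm:psc}}
Assume $n>r$ and $|\cR_i|=r$ for all $i$. Let $\psi_0,\psi_1\in\mathbb C^2$ be unit vectors with inner product $a-b$. Put $\psi_\bx=\bigotimes_i\psi_{x_i}$ and $\bar\rho=|\cC|^{-1}\sum_{\bx\in\cC}\psi_\bx\psi_\bx^*$.

\emph{Entropy.} The matrix $\rho_\cI$ is a Gram matrix with the same nonzero eigenvalues as the marginal of $\bar\rho$ on the factors in $\cI$. By strong subadditivity \cite{LR}, the function $\cI\mapsto S(\rho_\cI)$ is submodular. Add the coordinates in a uniformly random order. Each increment is at most $S(\rho_{\{i\}})\le\ent_2(b)$. If $i$ is late, which has probability $1/(r+1)$, the increment is at most the right side of \eqref{eq:locent}. Taking expectations gives
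\begin{equation}\label{eq:entropy}
S(\bar\rho)\le n\chi_r(b).
\end{equation}

\emph{Decoding.} This step follows \cite{AG}. Let $\cC'$ be any nonempty subcode of $\cC$, and form the matrices $\rho_\cI$ and $Z_i$ for $\cC'$. The map $\rho\mapsto\Tr\rho^{1/2}Z_i\rho^{1/2}Z_i$ is concave \cite{Lieb} and invariant under conjugation by each $Z_j$. By \eqref{eq:dephase}, the bound \eqref{eq:locerr} therefore also holds for $\rho_{[n]}$.

The numbers $\mu(\bx,\by)=\big(\rho_{[n]}^{1/2}(\bx,\by)\big)^2$ form a probability distribution on $\cC'\times\cC'$. The bound just obtained says that $\mu\{x_i\ne y_i\}\le\delta_r(b)$ for each $i$. Distinct codewords differ in at least $\delta n$ places, so
\[
\sum_\bx\mu(\bx,\bx)\ge c_0:=1-\delta_r(b)/\delta>0 .
\]
The vectors $\psi_\bx$ are linearly independent. The polar decomposition of the matrix with columns $\psi_\bx$ gives orthonormal vectors $e_\bx$ with $\rho_{[n]}^{1/2}(\bx,\bx)=|\cC'|^{-1/2}\langle e_\bx,\psi_\bx\rangle$. Thus
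\begin{equation}\label{eq:success}
\sum_{\bx\in\cC'}|\langle e_\bx,\psi_\bx\rangle|^2\ge c_0|\cC'| .
\end{equation}

\emph{From entropy to dimension.} We use a blowing-up argument, in the spirit of \cite{OW}. Let $\Pi$ be the spectral projection of $\bar\rho$ onto the eigenvalues that are at least $2^{-S(\bar\rho)-1}$. Then $\rank\Pi\le2^{S(\bar\rho)+1}$. Markov's inequality gives $\Tr\Pi\bar\rho\ge1/(S(\bar\rho)+1)\ge1/(n+1)$. Hence the subcode
\[
\cC'=\Big\{\bx\in\cC:\ \|\Pi\psi_\bx\|^2\ge\frac1{2(n+1)}\Big\}
\]
has at least $|\cC|/(2(n+1))$ words.

A rescaled Chebyshev polynomial $T$ of degree $\nu=O(\sqrt n\log n)$ satisfies $T(0)=1$ and $|T|\le1/n$ on $[1,n]$. Let $\cW$ be the span of the images of the range of $\Pi$ under all operators that act on at most $\nu$ tensor factors. Then
\[
\dim\cW\le\rank\Pi\cdot\sum_{j\le\nu}\binom nj3^j\le2^{S(\bar\rho)+O(\sqrt n\log^2n)} .
\]
The operator $H_\bx=\sum_i(I-\psi_{x_i}\psi_{x_i}^*)^{(i)}$ has spectrum in $\{0,\dots,n\}$, and its kernel is spanned by $\psi_\bx$. For $\bx\in\cC'$, the vector $T(H_\bx)\Pi\psi_\bx/\|\Pi\psi_\bx\|^2$ lies in $\cW$ and is within distance $\sqrt{2(n+1)}/n$ of $\psi_\bx$.

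Let $\Pi_\cW$ be the orthogonal projection onto $\cW$. Then \eqref{eq:success} gives
\[
c_0|\cC'|\le2\sum_{\bx\in\cC'}\|\Pi_\cW e_\bx\|^2+O(|\cC'|/n)\le2\dim\cW+O(|\cC'|/n).
\]
Therefore $k\le S(\bar\rho)+O(\sqrt n\log^2n)$, and \eqref{eq:entropy} completes the proof.

\begin{thebibliography}{99}
\bibitem{ABHMT} A.~Agarwal, A.~Barg, S.~Hu, A.~Mazumdar, and I.~Tamo, ``Combinatorial alphabet-dependent bounds for locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{AG} O.~Alrabiah and V.~Guruswami, ``Binary code rate bounds via classical--quantum channels,'' arXiv:2608.09347, 2026.
\bibitem{Barg} A.~Barg, ``Comments on the recent improvements of the MRRW bounds,'' arXiv:2609.01860, 2026.
\bibitem{CM} V.~Cadambe and A.~Mazumdar, ``An upper bound on the size of locally recoverable codes,'' arXiv:1308.3200, 2013. Journal version in \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
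\bibitem{Delsarte} P.~Delsarte, ``An algebraic approach to the association schemes of coding theory,'' \emph{Philips Res. Rep. Suppl.}, no.~10, 1973.
\bibitem{GHSY} P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{GJR} A.~Gruica, B.~Jany, and A.~Ravagnani, ``Duality and LP bounds for codes with locality,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2023.
\bibitem{IS} E.~Iceland and A.~Samorodnitsky, ``On coset leader graphs of LDPC codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{KX} M.-H.~Kang and M.~Xiong, ``Linear programming bounds for locally recovery codes II,'' arXiv:2609.16044, 2026.
\bibitem{LWX} S.~Li, H.~Wei, and M.~Xiong, ``Moment-based linear programming bounds for locally recoverable codes,'' arXiv:2608.05758, 2026.
\bibitem{Lieb} E.~H.~Lieb, ``Convex trace functions and the Wigner--Yanase--Dyson conjecture,'' \emph{Adv. Math.}, vol.~11, 1973.
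\bibitem{LR} E.~H.~Lieb and M.~B.~Ruskai, ``Proof of the strong subadditivity of quantum-mechanical entropy,'' \emph{J. Math. Phys.}, vol.~14, 1973.
\bibitem{Mazumdar} A.~Mazumdar, ``Capacity of locally recoverable codes,'' arXiv:1808.10262.
\bibitem{MRRW} R.~J.~McEliece, E.~R.~Rodemich, H.~Rumsey, and L.~R.~Welch, ``New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~23, 1977.
\bibitem{OAI} OpenAI, \emph{Ten Advances in Mathematics and Theoretical Computer Science}, Chapter~2, 2026.
\bibitem{OW} T.~J.~Osborne and A.~Winter, ``A quantum generalisation of Talagrand's inequality,'' online research note, 2009.
\bibitem{PD} D.~S.~Papailiopoulos and A.~G.~Dimakis, ``Locally repairable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{Roth} R.~M.~Roth, ``Asymptotic bounds on the rate of locally repairable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022; arXiv:2010.14492.
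\bibitem{SalmonHalf} A.~Salmon, ``The half-rate linear programming bound for binary codes is $\frac12-\frac1\pi$,'' arXiv:2609.03736, 2026.
\bibitem{Salmon} A.~Salmon, ``The rate of the Delsarte bound for binary codes and spheres,'' arXiv:2610.21263, 2026.
\bibitem{SY} C.~Shangguan and Y.~Yang, ``Improved rate-versus-distance upper bounds for LDPC codes,'' arXiv:2605.01213, 2026.
\bibitem{TB} I.~Tamo and A.~Barg, ``A family of optimal locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{TBF} I.~Tamo, A.~Barg, and A.~Frolov, ``Bounds on the parameters of locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{WZL} A.~Wang, Z.~Zhang, and D.~Lin, ``Bounds for binary linear locally repairable codes via a sphere-packing approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
\bibitem{Wilde} M.~M.~Wilde, \emph{Quantum Information Theory}, 2nd ed. Cambridge University Press, 2017.
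\end{thebibliography}

\end{document}
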